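\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bX}{\mathbf X}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\pto}{\xrightarrow{P}}

\title{Model-free Bootstrap for Stationary Time Series\\ with Short or Long Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The model-free bootstrap is known to be valid for smooth monotone transforms of a weakly dependent Gaussian series. We remove the weak dependence and the smoothness. With a new estimator of the latent spectral density, the limit model-free bootstrap is valid for the sample mean for every memory parameter $d\in(-1/2,1/2)$ and every strictly increasing transform with finite variance. For other linear statistics it can fail when $d>1/4$. A data-driven correction restores validity for every Hermite rank, including the cases with a non-normal limit law. Neither $d$ nor the rate of convergence has to be known. Smooth functions of linear statistics, sample quantiles and prediction intervals are also treated.
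\end{abstract}

\section{Introduction}

The standard resampling schemes for stationary series, such as the block bootstrap of K\"unsch (1989) and the autoregressive sieve bootstrap of B\"uhlmann (1997), were designed for weakly dependent data. There a typical estimator converges at rate $\sqrt n$ to a normal law. Under long memory, neither the rate nor the type of the limit is known in advance. For a function of a Gaussian series, both depend on the memory parameter and on the Hermite rank of the function, and the limit need not be normal; see Dobrushin and Major (1979) and Taqqu (1979).

The model-free principle of Politis (2015) resamples after an invertible change of variables. In the version implemented by Das and Politis (2021), the probability integral transform maps the data to a Gaussian series. That series is simulated from its estimated covariances and then mapped back. The theory is due to Wang and Politis (2022), referred to below as WP; theorem numbers are those of the first arXiv version. Their Theorems 4.6 and 4.7 give validity for the mean and for smooth functions of linear statistics. They require a continuously differentiable transform, a smooth marginal distribution, more than two moments, and approximability by $m$-dependent series at a polynomial rate. Wang and Politis (2021) extend the prediction results to vector series, again with summable autocovariances.

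Other methods have been studied under long memory. Lahiri (1993) showed that a block bootstrap, rescaled using the memory exponent, works for the mean of a transformed Gaussian series only when the limit is normal; see also Tewes (2016) and Zhang, Lahiri and Nordman (2022). Poskitt, Grose and Martin (2015) and Hidalgo (2021) give sieve and frequency domain schemes for linear processes and regression models. Non-normal limits have been handled by subsampling; see Hall, Jing and Lahiri (1998), Bai, Taqqu and Zhang (2016), Bai and Taqqu (2017), and Betken and Wendler (2018). Subsampling does not need a monotone transform. However, it works with blocks of length $o(n)$, and so needs a rate or a normalizer to pass to length $n$.

This paper shows that the model-free bootstrap does not need weak dependence. We assume that the data are a strictly increasing transform of a Gaussian series with spectral density $|\lambda|^{-2d}s_0(\lambda)$, where $s_0$ is continuous and positive. We prove the following.
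\begin{itemize}
\item For the sample mean, one algorithm is valid for all $d\in(-1/2,1/2)$ under a second moment alone (Theorem \ref{th:mean}). In the case $d=0$ this also weakens the assumptions under which WP's tapered covariance estimator can be used.
\item For a general linear statistic, that algorithm can fail when $d>1/4$ (Proposition \ref{pr:fail}). A corrected version is valid for every $d$ and every Hermite rank (Theorem \ref{th:main}). To our knowledge, it is the first bootstrap with resample size $n$ shown to reproduce the non-normal limit laws when the transform, the memory parameter and the rank are all unknown.
\end{itemize}
We treat the \emph{limit} model-free bootstrap, which draws Gaussian innovations, together with the empirical distribution function. WP also consider resampled residuals, a kernel distribution estimator, and inference for the spectral density. We make no claim about those.

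The paper is laid out as follows. Section 2 describes the algorithms. Section 3 gives the assumptions and preliminary results. Section 4 proves validity for estimation, and Section 5 for prediction. The proofs are collected in the Appendix.

\section{Model-free bootstrap algorithm}

\subsection{The algorithm for confidence intervals}

Let $Y_1,\dots,Y_n$ have marginal distribution function $F$ and empirical distribution function $\bar F$, and put $\bar F^{-1}(u)=\inf\{y:\bar F(y)\ge u\}$. Let $\Phi$ and $\phi$ be the standard normal distribution function and density. Let $H_j$ be the Hermite polynomials, so that $H_1(z)=z$ and $H_2(z)=z^2-1$. A star marks a quantity in the bootstrap world.

Fix $k\ge1$, and write $N=n-k+1$ and $\bY_t=(Y_t,\dots,Y_{t+k-1})'$. Bold letters denote such windows for other series as well. Given $g:\R^k\to\R^m$ and $q:\R^m\to\R$, put
\[
\widehat\theta_n=\frac1N\sum_{t=1}^N g(\bY_t),\qquad \theta_0=Eg(\bY_1),\qquad R_n=q(\widehat\theta_n)-q(\theta_0).
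\]
The aim is to estimate the law of the root $R_n$, which is not rescaled.

\medskip\noindent\textbf{Algorithm 1} (Limit model-free bootstrap)
\begin{enumerate}
\item Compute the normal scores $\widehat Z_t=\Phi^{-1}\big(\frac n{n+1}\bar F(Y_t)\big)$. From them estimate a spectral density $\widehat s$ on $[-\pi,\pi]$ with $\int\widehat s=1$.
\item Draw $Z_1^*,\dots,Z_n^*$ from the centered stationary Gaussian series with autocovariances $\int e^{ij\lambda}\widehat s(\lambda)\,d\lambda$. Put $Y_t^*=\bar F^{-1}(\Phi(Z_t^*))$.
\item Compute $R_n^*=q(\widehat\theta_n^*)-q(\theta_0^*)$, where $\theta_0^*=E^*g(\bY_1^*)$.
\item With $r_\alpha^*$ the $\alpha$-quantile of $R_n^*$, report $[q(\widehat\theta_n)-r^*_{1-\alpha/2},\ q(\widehat\theta_n)-r^*_{\alpha/2}]$.
\end{enumerate}
Each $Y_t^*$ has distribution function $\bar F$. For the mean, therefore, $\theta_0^*=\bar Y_n$.

\subsection{An estimator of the latent spectral density}\label{sec:spec}

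Put $x_1=n^{-1/6}$, $x_2=n^{-1/3}$ and $\eta=1/\log n$. Define
\[
\widehat S(x)=\frac1{2\pi n}\int_0^x\Big|\sum_{t=1}^n\widehat Z_te^{it\lambda}\Big|^2d\lambda,\qquad
1-2\widehat d=\frac{\log\{\widehat S(x_1)/\widehat S(x_2)\}}{\log(x_1/x_2)} .
\]
This is the averaged periodogram estimator of Robinson (1994), except that the ratio of the two frequencies grows like a power of $n$. Since $\widehat S$ is strictly increasing, $\widehat d<1/2$. Let $\widetilde s$ be the even function with
\begin{equation}\label{eq:shat}
\widetilde s(\lambda)=
\begin{cases}
(1-2\widehat d)\,x_1^{-1}\widehat S(x_1)\,(\lambda/x_1)^{-2\widehat d},&0<\lambda<x_1,\\[2pt]
\{\widehat S(\lambda)-\widehat S((1-\eta)\lambda)\}/(\eta\lambda),&x_1\le\lambda\le\pi,
\end{cases}
\qquad\text{and put}\quad \widehat s=\widetilde s\Big/\int_{-\pi}^\pi\widetilde s .
\end{equation}
The tuning constants do not depend on the process. They were chosen to keep the proofs short, and we do not claim that they are optimal.

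\subsection{A correction for the Hermite rank}

For a positive definite $k\times k$ matrix $G$ and $\one=(1,\dots,1)'$, define the polynomials
\[
\cH_j(z;G)=\frac{d^j}{dx^j}\exp\Big(x\one'G^{-1}z-\frac{x^2}2\one'G^{-1}\one\Big)\Big|_{x=0}.
\]
If $\bX\sim\mathcal N(0,G)$ and $Eu(\bX)^2<\infty$, put
\begin{equation}\label{eq:J}
J_j(u;G)=Eu(\bX)\cH_j(\bX;G)=\frac{d^j}{dx^j}Eu(\bX+x\one)\Big|_{x=0}.
\end{equation}
When $k=1$ and $G=1$, these are the Hermite coefficients of $u$. Let $\Gamma^*$ be the bootstrap covariance matrix of $\bZ_1^*$, and put
\[
h^*(z)=\nabla q(\theta_0^*)'g\big(\bar F^{-1}(\Phi(z_1)),\dots,\bar F^{-1}(\Phi(z_k))\big),\qquad J_j^*=J_j(h^*;\Gamma^*).
\]
Like $\theta_0^*$, the numbers $J_j^*$ are $k$-dimensional Gaussian integrals determined by the data.

\medskip\noindent\textbf{Algorithm 2} (Rank-corrected bootstrap)
\begin{enumerate}
\item With $\widetilde\Gamma=N^{-1}\sum_t\widehat\bZ_t\widehat\bZ_t'$, compute
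\[
\widetilde J_j=\frac1N\sum_{t=1}^N\nabla q(\widehat\theta_n)'\{g(\bY_t)-\widehat\theta_n\}\,\cH_j(\widehat\bZ_t;\widetilde\Gamma).
\]
\item Let $\widehat r$ be the smaller of $\inf\{j\ge1:|\widetilde J_j|>1/\log n\}$ and $\lceil2/(1-2\widehat d)\rceil$.
\item Run Algorithm 1 with the estimator \eqref{eq:shat}, replacing $R_n^*$ by
\[
R_n^\#=R_n^*-\sum_{1\le j<\widehat r}\frac{J_j^*}{j!}\,\frac1N\sum_{t=1}^NH_j(Z_t^*).
\]
\end{enumerate}
When $\widehat r=1$ the two algorithms coincide. The correction is needed because a Hermite rank above one is destroyed by small perturbations of the transform, as Bai and Taqqu (2018) point out. Estimating $F$ is such a perturbation. Repairing a bootstrap at exceptional parameter values by a preliminary test is an established device; see Beran (1997) and Andrews (2000). A different test of the Hermite rank is given by Beran, M\"ohrle and Ghosh (2016).

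\section{Assumptions and preliminary results}

\subsection{Acceptable series and statistics}

\begin{assumption}\quad

(A1) $Y_t=f(Z_t)$, where $f:\R\to\R$ is strictly increasing and $\{Z_t\}$ is a stationary Gaussian series with mean $0$ and variance $1$. Its spectral density is $s(\lambda)=|\lambda|^{-2d}s_0(\lambda)$, where $-1/2<d<1/2$ and $s_0$ is continuous and strictly positive on $[-\pi,\pi]$.

(A2) $g$ is measurable and is almost surely continuous at $\bY_1$. There is a function $\psi\ge0$ with $E\psi(Y_1)^2<\infty$ and $|g(y)|\le\sum_{i=1}^k\psi(y_i)$. The function $q$ is continuously differentiable near $\theta_0$.

(A3) The function $h(z)=\nabla q(\theta_0)'g(f(z_1),\dots,f(z_k))$ satisfies
\[
\liminf_n\ n^{-1}\Var\Big(\sum_{t=1}^Nh(\bZ_t)\Big)>0 .
\]
\end{assumption}

Let $\rho(j)=\int e^{ij\lambda}s(\lambda)d\lambda$, and let $\Gamma$ be the covariance matrix of $\bZ_1$. It is positive definite because $s>0$ almost everywhere. Put
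\[
J_j=J_j(h;\Gamma),\qquad r=\inf\{j\ge1:J_j\ne0\}\in\{1,2,\dots,\infty\}.
\]
For $k=1$, $r$ is the Hermite rank of $h$. In general it is an analogue of the power rank of Ho and Hsing (1997). Let $K=1$ if $d\le0$. If $d>0$, let $K$ be the least integer with $K(1-2d)>1$. Finally, put $\eps_n=n^{\max(d,0)-1/2}$.

\begin{remark}
The series of WP have a strictly monotone transform, summable latent autocovariances, and a latent spectral density bounded away from zero. After a change of sign if necessary, they satisfy (A1) with $d=0$. Under (A1), $f$ may have jumps, and the autocovariances need not be summable or regularly varying.

Condition (A3) only excludes degenerate statistics. It holds automatically if $r<K$.

For $k=1$, the bound in (A2) just says that $g(Y_1)$ has a finite variance. For $k>1$, it is not implied by WP's moment condition on $g(\bY_1)$. We impose it because the bootstrap series has ties. Thus $\theta_0^*$ involves values of $g$ on the diagonal, which moments of $g(\bY_1)$ do not control.
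\end{remark}

The spectral estimator enters through one condition.

\begin{assumption}\quad

(A4) With probability tending to one, $\widehat s$ is even and nonnegative and has integral $1$. There are nonrandom symmetric sets $B_n\subset[-\pi,\pi]$ such that
\[
\sup_{\lambda\notin B_n}\Big|\frac{\widehat s(\lambda)}{s(\lambda)}-1\Big|\pto0,\qquad n^2\int_{B_n}(\widehat s+s)\pto0 .
\]
\end{assumption}
We call a nonrandom sequence $s_n$ that satisfies (A4) \emph{admissible}. The constant sequence $s_n=s$ is one example.

\subsection{Preliminary results}

Condition (A1) is assumed from now on. The letters $c$ and $C$ denote positive constants that do not depend on $n$. We write $a_n\asymp b_n$ if $c\le a_n/b_n\le C$ for large $n$. Put $V_j=\Var(\sum_{t=1}^NH_j(Z_t))$ and $\underline Z_n=(Z_1,\dots,Z_n)'$.

\begin{lemma}\label{lm:orders}
(a) If $d>0$, then $V_j\asymp n^{2-j(1-2d)}$, $n\log n$ or $n$, according as $j(1-2d)$ is less than, equal to or greater than $1$. If $d\le0$, then $V_1\asymp n^{1+2d}$, and $V_j\asymp n$ for $j\ge2$.

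(b) If $M$ is symmetric with $\|M\|_{op}\le1/n$, then $\Var(\underline Z_n'M\underline Z_n)\le C\eps_n^2$. If $M$ is also nonnegative definite, then $\Var(\underline Z_n'M\underline Z_n)\le C\eps_n^2E(\underline Z_n'M\underline Z_n)$.
\end{lemma}

The next lemma is the main tool. It compares two Gaussian series driven by the same noise. Let $W$ be Hermitian complex Gaussian white noise on $[-\pi,\pi]$, and let $s_n$ be admissible. Realize
\[
Z_t=\int e^{it\lambda}\sqrt{s(\lambda)}\,W(d\lambda),\qquad X_t=\int e^{it\lambda}\sqrt{s_n(\lambda)}\,W(d\lambda).
\]
The covariance matrix $\Gamma_n$ of $\bX_1$ tends to $\Gamma$, because $s_n\to s$ in $L^1$. Define
\[
U_n(u)=\sum_{t=1}^N\Big\{u(\bX_t)-Eu(\bX_t)-\sum_{1\le j<K}\frac{J_j(u;\Gamma_n)}{j!}H_j(X_t)\Big\}.
\]
Define $U_n^0(u)$ in the same way from $Z$ and $\Gamma$. Let $\zeta\sim\mathcal N(0,I_k)$.

\begin{lemma}\label{lm:couple}
Let $s_n$ be admissible.

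(a) For all large $n$ and all $u$, $EU_n(u)^2\le Cn\,Eu(\bX_1)^2$.

(b) For each $j\ge1$, $E\big[\sum_{t=1}^N\{H_j(X_t)-H_j(Z_t)\}\big]^2=o(V_j)$.

(c) If $u_n(\Gamma_n^{1/2}\zeta)\to u(\Gamma^{1/2}\zeta)$ in $L^2$, then $J_j(u_n;\Gamma_n)\to J_j(u;\Gamma)$ for each $j$, and
\[
E\{U_n(u_n)-U_n^0(u)\}^2=o(n).
\]

(d) If $Eu(\bZ_1)^2<\infty$, then $n^{-1}EU_n^0(u)^2$ tends to a limit $\sigma^2\ge0$, and $n^{-1/2}U_n^0(u)\xrightarrow{d}\mathcal N(0,\sigma^2)$.
\end{lemma}

Parts (a) and (d) are spectral versions of arguments of Breuer and Major (1983) and Arcones (1994). Proving bootstrap validity by an $L^2$ coupling goes back to Bickel and Freedman (1981).

Apply part (a), with $s_n=s$, to $u-Eu(\bZ_1)$. Since $V_j=O(n^2\eps_n^2)$, we obtain, uniformly in $u$,
\begin{equation}\label{eq:var}
\Var\Big(\frac1N\sum_{t=1}^Nu(\bZ_t)\Big)\le C\eps_n^2\Var u(\bZ_1).
\end{equation}

Let $T_n(z)=Z_{(\lceil n\Phi(z)\rceil)}$, where $Z_{(i)}$ are the latent order statistics. Then $\bar F^{-1}(\Phi(z))=f(T_n(z))$.

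\begin{lemma}\label{lm:scores}
$\displaystyle\int\{T_n(z)-z\}^2\phi(z)\,dz+\frac1n\sum_{t=1}^n(\widehat Z_t-Z_t)^2=O_p(\eps_n^2\log n)$.
\end{lemma}

The first term is a squared Wasserstein distance. Our proof follows the weighted $L^2$ approach used for independent data by Bobkov and Ledoux (2019). Berthet and Fort (2020) give the exact rate in that case.

To include WP's estimator, let $\widehat\sigma_c(j)$ be the uncentered sample autocovariances of the scores $\Phi^{-1}(\bar F(Y_t))$ clipped at $\pm c_n$. Let $\kappa(x)=\min\{1,\max(2-|x|,0)\}$, and for an integer $l$ put
\begin{equation}\label{eq:taper}
\widehat s(\lambda)=\frac1{2\pi\widehat\sigma_c(0)}\sum_j\kappa(j/l)\,\widehat\sigma_c(|j|)e^{ij\lambda}.
\end{equation}
The corresponding covariance matrix is the tapered matrix of McMurry and Politis (2010) that WP use, rescaled to have unit diagonal.

\begin{lemma}\label{lm:spec}
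(a) The estimator \eqref{eq:shat} satisfies (A4), and $(\widehat d-d)\log n\pto0$.

(b) If $d=0$, $l\to\infty$, $c_n^2=O(\log n)$ and $l^2(n^{-1}\log n+e^{-c_n^2/2})\to0$, then \eqref{eq:taper} satisfies (A4).
\end{lemma}

\begin{remark}
WP need $lc_ne^{c_n^2/2}=o(\sqrt n)$ and $lc_n^{1/2}e^{-c_n^2/4}\to0$. These conditions force $l=o(n^{1/6})$, and they imply the rate conditions in (b). With $c_n^2=2\log n$, part (b) allows $l=o((n/\log n)^{1/2})$.
\end{remark}

\begin{lemma}\label{lm:marg}
Assume (A2). Put $g_0(z)=g(f(z_1),\dots,f(z_k))$ and $g_n(z)=g_0(T_n(z_1),\dots,T_n(z_k))$. For almost every data sequence, and for all correlation matrices $\Gamma_n\to\Gamma$, we have $g_n(\Gamma_n^{1/2}\zeta)\to g_0(\Gamma^{1/2}\zeta)$ in $L^2$ with respect to $\zeta$.
\end{lemma}

\begin{lemma}\label{lm:rank}
Assume (A2), with $q$ twice continuously differentiable near $\theta_0$. There is a constant $K_1$ such that the following holds with probability tending to one:
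\begin{equation}\label{eq:rhat}
\widehat r=r\ \text{ if }r<K,\qquad K\le\widehat r\le\min(r,K_1)\ \text{ if }r\ge K .
\end{equation}
\end{lemma}

The proofs of Lemmas \ref{lm:orders}--\ref{lm:rank} are in the Appendix.

\section{Bootstrap validity for estimation}

For a root $R$ and a bootstrap root $R^*$, write
\[
d_\infty(R^*,R)=\sup_{x\in\R}|P^*(R^*\le x)-P(R\le x)| .
\]
This distance is unchanged if both roots are multiplied by the same number. Hence no rate of convergence appears in the statements below.

\subsection{The mean}

\begin{theorem}\label{th:mean}
Assume (A1) and $EY_1^2<\infty$. Run Algorithm 1 with the estimator \eqref{eq:shat}, or with any estimator satisfying (A4). Then
\[
d_\infty(\bar Y_n^*-\bar Y_n,\ \bar Y_n-EY_1)\pto0 .
\]
\end{theorem}

No nondegeneracy condition is needed. In particular, the theorem covers Gaussian data with $d<0$, for which the mean converges faster than $n^{-1/2}$.

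\subsection{Smooth functions of linear statistics}

The following is our main result.

\begin{theorem}\label{th:main}
Assume (A1)--(A3).

(i) Suppose that $d\le0$ or $r=1$. Then Algorithm 1, with any estimator satisfying (A4), gives $d_\infty(R_n^*,R_n)\pto0$.

(ii) Suppose that $q$ is twice continuously differentiable near $\theta_0$, and that at least one of the following holds:
\[
q\text{ is affine};\qquad d<1/4;\qquad r\le2 .
\]
Then Algorithm 2 gives $d_\infty(R_n^\#,R_n)\pto0$.

In both cases the confidence interval has asymptotic coverage $1-\alpha$.
\end{theorem}

\begin{remark}
For a linear statistic, part (ii) places no restriction on $d$ or $r$. It covers the regime $r\ge2$, $r(1-2d)<1$ of the noncentral limit theorems, as well as the boundary $r(1-2d)=1$.

For the sample autocovariance at lag $k-1$, take $g(y)=(y_1y_k,y_1)'$ and $q(\theta)=\theta_1-\theta_2^2$. Then (A2) holds if $EY_1^4<\infty$. Gaussian data have $r=2$, so part (ii) applies for all $d$. This includes $d>1/4$, where the limit is not normal (Hosking, 1996).

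The theorem does not cover a nonlinear $q$ when both $d\ge1/4$ and $r\ge3$. Its conclusions hold for each fixed process, and we do not claim uniformity near processes at which $r$ changes.
\end{remark}

The correction cannot be omitted, even for the second moment of Gaussian data.

\begin{proposition}\label{pr:fail}
Let $f(z)=z$, $k=1$, $g(y)=y^2$, $q(\theta)=\theta$ and $1/4<d<1/2$. Then Algorithm 1 with the estimator \eqref{eq:shat} satisfies
\[
\liminf_nP\{d_\infty(R_n^*,R_n)>1/4\}>0 .
\]
\end{proposition}

\subsection{Sample quantiles}

\begin{theorem}\label{th:quant}
Assume (A1) and (A4). Let $0<p<1$, and suppose that $F$ has a positive derivative at $\xi=F^{-1}(p)$. Let $\widehat\xi=\bar F^{-1}(p)$, and let $\widehat\xi^*$ be the same quantile of $Y_1^*,\dots,Y_n^*$. Then $d_\infty(\widehat\xi^*-\widehat\xi,\ \widehat\xi-\xi)\pto0$.
\end{theorem}

\section{Model-free bootstrap for prediction}

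We use the form of the algorithm in which the predictor is held fixed in the bootstrap world, as in Remark 5 of Wang and Politis (2021). We condition on the last $p=\lfloor\log n\rfloor$ scores.

\medskip\noindent\textbf{Algorithm 3} (One-step ahead prediction)
\begin{enumerate}
\item From the autocovariances $\widehat\sigma(j)=n^{-1}\sum_{t\le n-j}\widehat Z_t\widehat Z_{t+j}$, compute the Yule--Walker coefficients $\widehat a_1,\dots,\widehat a_p$ and the innovation variance $\widehat v$. Put $\widehat m=\sum_{j=1}^p\widehat a_j\widehat Z_{n+1-j}$.
\item Draw $Z_{n+1}^*\sim\mathcal N(\widehat m,\widehat v)$, and put $Y_{n+1}^*=\bar F^{-1}(\Phi(Z_{n+1}^*))$.
\item Report the interval between the $\alpha/2$ and $1-\alpha/2$ quantiles of $Y_{n+1}^*$.
\end{enumerate}

\begin{theorem}\label{th:pred}
Under (A1) alone,
\[
\sup_y\big|P^*(Y_{n+1}^*\le y)-P(Y_{n+1}\le y\mid Y_1,\dots,Y_n)\big|\pto0 .
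\]
The conditional coverage of the prediction interval tends to $1-\alpha$ in probability.
\end{theorem}

\section*{References}
\begingroup\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep0pt}
\item Andrews, D. W. K. (2000). Inconsistency of the bootstrap when a parameter is on the boundary of the parameter space. \emph{Econometrica} 68, 399--405.
\item Arcones, M. A. (1994). Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. \emph{Ann. Probab.} 22, 2242--2274.
\item Bai, S. and Taqqu, M. S. (2017). On the validity of resampling methods under long memory. \emph{Ann. Statist.} 45, 2365--2399.
\item Bai, S. and Taqqu, M. S. (2018). How the instability of ranks under long memory affects large-sample inference. \emph{Statist. Sci.} 33, 96--116.
\item Bai, S., Taqqu, M. S. and Zhang, T. (2016). A unified approach to self-normalized block sampling. \emph{Stochastic Process. Appl.} 126, 2465--2493.
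\item Beran, J., M\"ohrle, S. and Ghosh, S. (2016). Testing for Hermite rank in Gaussian subordination processes. \emph{J. Comput. Graph. Statist.} 25, 917--934.
\item Beran, R. (1997). Diagnosing bootstrap success. \emph{Ann. Inst. Statist. Math.} 49, 1--24.
\item Berthet, P. and Fort, J.-C. (2020). Exact rate of convergence of the mean Wasserstein distance between the empirical and true Gaussian distribution. arXiv:2001.09817.
\item Betken, A. and Wendler, M. (2018). Subsampling for general statistics under long range dependence with application to change point analysis. \emph{Statist. Sinica} 28, 1199--1224.
\item Bickel, P. J. and Freedman, D. A. (1981). Some asymptotic theory for the bootstrap. \emph{Ann. Statist.} 9, 1196--1217.
\item Bobkov, S. and Ledoux, M. (2019). One-dimensional empirical measures, order statistics, and Kantorovich transport distances. \emph{Mem. Amer. Math. Soc.} 261.
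\item Breuer, P. and Major, P. (1983). Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.} 13, 425--441.
\item Brockwell, P. J. and Davis, R. A. (1991). \emph{Time Series: Theory and Methods}, 2nd ed. Springer.
\item B\"uhlmann, P. (1997). Sieve bootstrap for time series. \emph{Bernoulli} 3, 123--148.
\item Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8, 233--248.
\item Das, S. and Politis, D. N. (2021). Predictive inference for locally stationary time series with an application to climate data. \emph{J. Amer. Statist. Assoc.} 116, 919--934.
\item Dobrushin, R. L. and Major, P. (1979). Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} 50, 27--52.
\item Hall, P., Jing, B.-Y. and Lahiri, S. N. (1998). On the sampling window method for long-range dependent data. \emph{Statist. Sinica} 8, 1189--1204.
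\item Hidalgo, J. (2021). Bootstrap long memory processes in the frequency domain. \emph{Ann. Statist.} 49, 1407--1435.
\item Ho, H.-C. and Hsing, T. (1997). Limit theorems for functionals of moving averages. \emph{Ann. Probab.} 25, 1636--1669.
\item Hoeffding, W. and Robbins, H. (1948). The central limit theorem for dependent random variables. \emph{Duke Math. J.} 15, 773--780.
\item Hosking, J. R. M. (1996). Asymptotic distributions of the sample mean, autocovariances, and autocorrelations of long-memory time series. \emph{J. Econometrics} 73, 261--284.
\item Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.
\item K\"unsch, H. R. (1989). The jackknife and the bootstrap for general stationary observations. \emph{Ann. Statist.} 17, 1217--1241.
\item Lahiri, S. N. (1993). On the moving block bootstrap under long range dependence. \emph{Statist. Probab. Lett.} 18, 405--413.
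\item Major, P. (1981). \emph{Multiple Wiener--It\^o Integrals}. Lecture Notes in Math. 849. Springer.
\item McMurry, T. L. and Politis, D. N. (2010). Banded and tapered estimates for autocovariance matrices and the linear process bootstrap. \emph{J. Time Series Anal.} 31, 471--482.
\item Politis, D. N. (2015). \emph{Model-Free Prediction and Regression}. Springer.
\item Poskitt, D. S., Grose, S. D. and Martin, G. M. (2015). Higher-order improvements of the sieve bootstrap for fractionally integrated processes. \emph{J. Econometrics} 188, 94--110.
\item Robinson, P. M. (1994). Semiparametric analysis of long-memory time series. \emph{Ann. Statist.} 22, 515--539.
\item Taqqu, M. S. (1979). Convergence of integrated processes of arbitrary Hermite rank. \emph{Z. Wahrsch. Verw. Gebiete} 50, 53--83.
\item Tewes, J. (2016). Block bootstrap for the empirical process of long-range dependent data. arXiv:1601.01122.
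\item Wang, Y. and Politis, D. N. (2021). Model-free bootstrap prediction regions for multivariate time series. arXiv:2112.08671.
\item Wang, Y. and Politis, D. N. (2022). Model-free bootstrap for a general class of stationary time series. \emph{Bernoulli} 28; arXiv:1912.13185.
\item Zhang, Q., Lahiri, S. N. and Nordman, D. J. (2022). On optimal block resampling for Gaussian-subordinated long-range dependent processes. \emph{Ann. Statist.} 50; arXiv:2208.01713.
\end{list}
\endgroup

\section{Appendix}

Put $D_N(\lambda)=\sum_{t=1}^Ne^{it\lambda}$ and $b_n=2\sqrt{\log n}$. The event $\mathcal E_n=\{\max_{t\le n}|Z_t|\le b_n\}$ has probability tending to one, and $|\widehat Z_t|\le b_n$ always. We use standard properties of Wick products $:\!X_1\cdots X_j\!:$ and of multiple Wiener--It\^o integrals; see Major (1981) and Janson (1997).

\begin{proof}[Proof of Lemma \ref{lm:orders}]
(a) We have
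\[
V_j=j!\sum_{t,t'\le N}\rho(t-t')^j=j!\int_{[-\pi,\pi]^j}|D_N(\lambda_1+\dots+\lambda_j)|^2\prod_is(\lambda_i)\,d\lambda .
\]
Let $d>0$. By the last expression, the order of $V_j$ is unchanged if $s$ is replaced by the spectral density of fractionally integrated noise. The autocorrelations of that process are positive and asymptotic to $ct^{2d-1}$ (Brockwell and Davis, 1991, Theorem 13.2.1). The first expression then gives the stated orders.

Let $d\le0$. The order of $V_1$ follows from $|D_N(\lambda)|\le\min(N,\pi/|\lambda|)$, together with $|D_N(\lambda)|\ge cN$ for $|\lambda|\le1/N$. For $j\ge2$, the circular convolution $s^{*j}$ is continuous and positive. Fej\'er's theorem gives $V_j/N\to2\pi j!\,s^{*j}(0)>0$.

(b) Let $\Sigma_n$ be the covariance matrix of $\underline Z_n$. For a unit vector $x$, the function $|\sum_tx_te^{it\lambda}|^2$ is at most $n$ and has integral $2\pi$. Hence
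\[
\|\Sigma_n\|_{op}\le n\int_{|\lambda|\le1/n}s+2\pi\sup_{|\lambda|>1/n}s\le Cn\eps_n^2 .
\]
The variance in question equals $2\operatorname{tr}\{(M\Sigma_n)^2\}$. This is at most $2\|M\|_{op}^2\|\Sigma_n\|_{op}\operatorname{tr}\Sigma_n$. If $M$ is nonnegative definite, it is also at most $2\|M\|_{op}\|\Sigma_n\|_{op}\operatorname{tr}(M\Sigma_n)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:couple}]
\emph{Step 1: a bound in each chaos.}
For a real even $a\in L^2$, put $X_t^a=\int e^{it\lambda}a(\lambda)W(d\lambda)$. Let $\gamma=(\gamma_\nu)$ be a real symmetric array indexed by $\nu\in\{0,\dots,k-1\}^j$, with Euclidean norm $|\gamma|$. Put
\[
Q_n(\gamma,a)=\sum_{t=1}^N\sum_\nu\gamma_\nu:\!X^a_{t+\nu_1}\cdots X^a_{t+\nu_j}\!:\,,\qquad
\widehat\gamma(\lambda)=\sum_\nu\gamma_\nu e^{i\nu\cdot\lambda}.
\]
Then $Q_n(\gamma,a)$ is the $j$-fold Wiener--It\^o integral of $D_N(\sum_i\lambda_i)\widehat\gamma(\lambda)\prod_ia(\lambda_i)$. Therefore
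\begin{equation}\label{eq:iso}
E\{Q_n(\gamma,a)-Q_n(\gamma,\tilde a)\}^2=j!\int\Big|D_N\Big(\sum_i\lambda_i\Big)\Big|^2|\widehat\gamma(\lambda)|^2\Big\{\prod_ia(\lambda_i)-\prod_i\tilde a(\lambda_i)\Big\}^2d\lambda .
\end{equation}

Call $\gamma$ \emph{regular} if $j\ge K$ or $\sum_\nu\gamma_\nu=0$. Put $K'=K/(K-1)$, with $K'=\infty$ if $K=1$, and define
\[
\|a\|_\circ=\|a\|_{2K'}+\|\lambda a(\lambda)\|_\infty .
\]
We have $\|\sqrt s\|_\circ<\infty$. Indeed, $s$ is bounded if $d\le0$, and $2dK'<1$ if $d>0$. We claim that for regular $\gamma$,
\begin{equation}\label{eq:young}
\int\Big|D_N\Big(\sum_i\lambda_i\Big)\Big|^2|\widehat\gamma(\lambda)|^2\prod_ia_i(\lambda_i)^2\,d\lambda\le C_jn|\gamma|^2\prod_i\|a_i\|_\circ^2 .
\end{equation}
For $w_i\ge0$ we have $\int|D_N(\sum_i\lambda_i)|^2\prod_iw_i(\lambda_i)d\lambda\le2\pi N\|w_1*\dots*w_j\|_\infty$. If $j\ge K$, use $|\widehat\gamma|\le C_j|\gamma|$ and Young's inequality $\|w_1*\dots*w_j\|_\infty\le\prod_i\|w_i\|_{j/(j-1)}$, noting that $j/(j-1)\le K'$. If $\sum_\nu\gamma_\nu=0$, then $|\widehat\gamma(\lambda)|^2\le C_j|\gamma|^2\sum_i\lambda_i^2$. In the $i$th term, bound $\lambda^2a_i^2$ in the supremum norm and the other factors in $L^1$. This proves \eqref{eq:young}.

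Now take $a=\sqrt{s_n}$ and $\tilde a=\sqrt s$ in \eqref{eq:iso}. Where no $\lambda_i$ lies in $B_n$, the two products have ratio $1+o(1)$ uniformly. The rest of the domain contributes at most $C_jN^2|\gamma|^2\int_{B_n}(s_n+s)=o(1)|\gamma|^2$. Take for $\gamma$ the array whose only nonzero entry is $\gamma_{(0,\dots,0)}=1$. Since $V_j\to\infty$, this proves (b). For regular $\gamma$, the same splitting and \eqref{eq:young} give
\begin{equation}\label{eq:reg}
EQ_n(\gamma,\sqrt{s_n})^2\le C_jn|\gamma|^2,\qquad E\{Q_n(\gamma,\sqrt{s_n})-Q_n(\gamma,\sqrt s)\}^2=o(n)|\gamma|^2 .
\end{equation}

\emph{Step 2: proof of (a).}
Let $u-Eu=\sum_{j\ge1}u_j$ be the chaos expansion under $\mathcal N(0,\Gamma_n)$. Then $\sum_tu_j(\bX_t)=Q_n(\gamma^j,\sqrt{s_n})$ for an array $\gamma^j$. The eigenvalues of $\Gamma_n$ are bounded away from zero, so $|\gamma^j|^2\le C_jEu_j^2$.

The variable $\cH_j(\bX_1;\Gamma_n)$ is the $j$th Wick power of $\one'\Gamma_n^{-1}\bX_1$, which has covariance $1$ with every coordinate of $\bX_1$. Hence $J_j(u;\Gamma_n)=j!\sum_\nu\gamma^j_\nu$. For $j<K$, the subtraction in $U_n(u)$ thus changes the entry $\gamma^j_{(0,\dots,0)}$ so that the array sums to zero. Every chaos component of $U_n(u)$ therefore has a regular array. By \eqref{eq:reg}, the components of order below $K_2=\max(K,2)$ contribute at most $CnEu^2$.

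Let $\rho_n$ be the autocorrelation function of $X$. Let $\varrho(t)\le1$ be the largest canonical correlation between $\bX_1$ and $\bX_{1+t}$. Then $\varrho(t)\le C\sum_{|i|<k}|\rho_n(t+i)|$. After standardizing the two vectors, the covariance in the $j$th chaos is given by the $j$th tensor power of their cross-covariance matrix. So for $j\ge K_2$,
\[
|Eu_j(\bX_1)u_j(\bX_{1+t})|\le\varrho(t)^jEu_j^2\le\varrho(t)^{K_2}Eu_j^2 .
\]
Off $B_n$ we have $s_n\le2s$ for large $n$, and $s\in L^{K_2/(K_2-1)}$. By the Hausdorff--Young inequality, the Fourier coefficients of $s_nI_{B_n^c}$ are bounded in $\ell^{K_2}$. Those of $s_nI_{B_n}$ are uniformly $o(n^{-2})$. Thus $\sum_{|t|<N}\varrho(t)^{K_2}\le C$. Summing over $j\ge K_2$ proves (a).

\emph{Step 3: proof of (c).}
The convergence of $J_j$ follows from \eqref{eq:J}, because $\cH_j(\Gamma_n^{1/2}\zeta;\Gamma_n)$ converges in $L^2$. Given $\delta>0$, choose a polynomial $w$ with $E(u-w)^2(\bZ_1)<\delta$. Then $E(u_n-w)^2(\bX_1)<\delta$ for large $n$. By (a), both $EU_n(u_n-w)^2$ and $EU_n^0(u-w)^2$ are at most $Cn\delta$.

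The chaos arrays of $w$ consist of expected partial derivatives of $w$, divided by $j!$. They are continuous functions of the covariance matrix. Hence
\[
U_n(w)=\sum_jQ_n(\gamma^{j,n},\sqrt{s_n}),\qquad U_n^0(w)=\sum_jQ_n(\gamma^j,\sqrt s),
\]
where the sums are finite, the arrays are regular, and $\gamma^{j,n}\to\gamma^j$. The differences $\gamma^{j,n}-\gamma^j$ are also regular. So \eqref{eq:reg} gives $E\{U_n(w)-U_n^0(w)\}^2=o(n)$. Letting $\delta\to0$ proves (c).

\emph{Step 4: proof of (d).}
The function $\sqrt s$ can be approximated in $\|\cdot\|_\circ$ by real even trigonometric polynomials $a$. To see this, first replace it by the continuous function $\min(\sqrt s,M)$ with $M$ large, and then apply the Weierstrass theorem.

Take $w$ as in Step 3. Expand $\prod\sqrt s-\prod a$ as a telescoping sum and apply \eqref{eq:iso} and \eqref{eq:young}. Together with (a), this shows that
\[
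\limsup_n\ n^{-1}E\Big\{U_n^0(u)-\sum_jQ_n(\gamma^j,a)\Big\}^2
\]
can be made arbitrarily small by choosing first $w$ and then $a$. The series $X^a$ is a finite moving average. Hence $\sum_jQ_n(\gamma^j,a)$ is a partial sum of a centered, stationary, finitely dependent sequence with all moments. Its variance divided by $n$ converges, and it obeys the central limit theorem of Hoeffding and Robbins (1948). Both properties pass to $U_n^0(u)$ under the approximation above.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:scores}]
For a distribution function $G$, Fubini's theorem gives
\[
\int_0^1\{G^{-1}(u)-\Phi^{-1}(u)\}^2du=2\int_\R\Psi_x(G(x))\,dx,\qquad\Psi_x(v)=\int_{\Phi(x)}^v\{\Phi^{-1}(u)-x\}\,du .
\]
The function $\Psi_x$ and its derivative vanish at $v_0=\Phi(x)$. Also $\Psi_x''=1/\mathcal I$, where $\mathcal I=\phi\circ\Phi^{-1}$ is concave and nonnegative. Thus $\mathcal I(v_0+t(v-v_0))\ge(1-t)\phi(x)$, and Taylor's formula gives
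\[
\Psi_x(v)=(v-v_0)^2\int_0^1\frac{(1-t)\,dt}{\mathcal I(v_0+t(v-v_0))}\le\frac{(v-v_0)^2}{\phi(x)} .
\]
If $G$ is supported in $[-b_n,b_n]$, it follows that
\begin{equation}\label{eq:W2}
\int_0^1(G^{-1}-\Phi^{-1})^2\le2\int_{-b_n}^{b_n}\frac{(G-\Phi)^2}{\phi}+Cn^{-2}.
\end{equation}

Let $G_1$ be the empirical distribution function of $Z_1,\dots,Z_n$. By \eqref{eq:var} with $k=1$, we have $E(G_1-\Phi)^2\le C\eps_n^2\Phi(1-\Phi)$. Let $G_2=\lfloor(n+1)\Phi\rfloor/n$ be the empirical distribution function of the scores. Then $|G_2-\Phi|\le\min(1/n,\Phi,1-\Phi)$, so $(G_2-\Phi)^2\le2\eps_n^2\Phi(1-\Phi)$.

The function $\Phi(1-\Phi)/\phi$ is bounded, and \eqref{eq:W2} applies to both $G_1$ and $G_2$ on $\mathcal E_n$. So its left side is $O_p(\eps_n^2b_n)$ in both cases. The first term in the lemma equals $\int_0^1(G_1^{-1}-\Phi^{-1})^2$. The scores and the latent values are in the same order, so the second term equals $\int_0^1(G_1^{-1}-G_2^{-1})^2$. The triangle inequality completes the proof.
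\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:spec}]
(a) Put $S(x)=\int_0^xs$, so that $S(x)\asymp x^{1-2d}\asymp xs(x)$. We first show that
\begin{equation}\label{eq:S}
\sup_{x_2\le x\le\pi}|\widehat S(x)/S(x)-1|=O_p(\eta^2).
\end{equation}
There is a $\delta>0$ with $\eps_n^2/S(x_2)\le Cn^{-\delta}$. We may take $\delta=2(1-2d)/3$ if $d\ge0$, and $\delta=1/3$ if $d<0$.

Let $\widetilde S$ be defined like $\widehat S$, with $Z_t$ in place of $\widehat Z_t$. By the inequality of Minkowski, Parseval's identity and Lemma \ref{lm:scores},
\[
\sup_x|\widehat S(x)^{1/2}-\widetilde S(x)^{1/2}|=O_p(\eps_n\sqrt{\log n})=o_p(\eta^2S(x_2)^{1/2}).
\]
So it suffices to prove \eqref{eq:S} for $\widetilde S$.

Let $\Lambda$ and $\Lambda'$ be independent points on the circle, with densities $s$ and $|D_n|^2/(2\pi n)$. Write $|\cdot|$ for the distance from $0$. Then $2E\widetilde S(x)=P(|\Lambda+\Lambda'|\le x)$, and $P(|\Lambda'|>u)\le C/(nu)$. Taking $u=\eta^2x$, we get for $x\ge x_2$
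\[
|E\widetilde S(x)-S(x)|\le P\big(\big||\Lambda|-x\big|\le\eta^2x\big)+\frac C{n\eta^2x}\le C\eta^2S(x).
\]
The last step uses $nxS(x)\ge cn^{(1+2d)/3}$.

Next, $\widetilde S(x)$ is a nonnegative quadratic form in $\underline Z_n$ with norm at most $1/n$. By Lemma \ref{lm:orders}(b) and Chebyshev's inequality,
\[
P\{|\widetilde S(x)-E\widetilde S(x)|>\eta^2S(x)\}\le Cn^{-\delta}\eta^{-4}.
\]
Apply this on a geometric grid from $x_2$ to $\pi$ with ratio at most $1+\eta^2$ and $O(\eta^{-3})$ points. Between neighboring points, $\widetilde S$ is monotone and $S$ changes by a factor $1+O(\eta^2)$. This proves \eqref{eq:S}.

As $x\to0$, we have $S(x)=(1+o(1))s_0(0)x^{1-2d}/(1-2d)$. Hence
\[
\log\{\widehat S(x_1)/\widehat S(x_2)\}=(1-2d)\log(x_1/x_2)+o_p(1),
\]
which gives $(\widehat d-d)\log n\pto0$.

Fix $A>2/(1-2d)$, and let $B_n=(-n^{-A},n^{-A})$. Uniformly in $n^{-A}\le\lambda<x_1$,
\[
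\widetilde s(\lambda)/s(\lambda)=(1+o_p(1))(x_1/\lambda)^{2(\widehat d-d)}=1+o_p(1).
\]
Uniformly in $\lambda\ge x_1$, \eqref{eq:S} and the uniform continuity of $s_0$ give
\[
\widetilde s(\lambda)=\frac{S(\lambda)-S((1-\eta)\lambda)}{\eta\lambda}+O_p\Big(\frac{\eta S(\lambda)}\lambda\Big)=(1+o_p(1))s(\lambda).
\]
Finally, $\int_{B_n}\widetilde s=2\widehat S(x_1)(n^{-A}/x_1)^{1-2\widehat d}=O_p(n^{-A(1-2d)})=o_p(n^{-2})$, and the same bound holds for $\int_{B_n}s$. Thus $\int\widetilde s\pto1$, and (A4) follows.

(b) For $i<n$, the number $\Phi^{-1}(i/n)$ lies between the $i$th and $(i+1)$th ordered scores. Its distances from the $i$th score therefore sum over $i$ to at most $2b_n$. For $i=n$, the two clipped values differ by at most $c_n$. Clipping is a contraction, and it changes $Z_t$ by $O(e^{-c_n^2/2})$ in mean square. By Lemma \ref{lm:scores}, the average squared distance between the clipped scores and the $Z_t$ is then $O_p(\delta_n^2)$, where $\delta_n^2=n^{-1}\log n+e^{-c_n^2/2}$.

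By the Cauchy--Schwarz inequality, $\widehat\sigma_c(j)$ differs from $n^{-1}\sum_{t\le n-j}Z_tZ_{t+j}$ by $O_p(\delta_n)$, uniformly in $j$. By Lemma \ref{lm:orders}(b), the latter has mean absolute error at most $Cn^{-1/2}+j/n$ about $\rho(j)$. Hence
\[
\sum_{j\le2l}|\widehat\sigma_c(j)-\rho(j)|=O_p(l\delta_n+l^2/n)=o_p(1).
\]
The sum $(2\pi)^{-1}\sum_j\kappa(j/l)\rho(j)e^{ij\lambda}$ is twice the Fej\'er mean of $s$ of order $2l$, minus the Fej\'er mean of order $l$. It converges uniformly to $s$, which is continuous and positive. So (A4) holds with $B_n$ empty.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:marg}]
A stationary Gaussian series with a spectral density is ergodic. Hence, almost surely, $T_n(z)\to z$ locally uniformly. Also, almost surely, for every integer $M$,
\[
n^{-1}\sum_{t\le n}\psi(Y_t)^2I\{\psi(Y_t)>M\}\to E\psi(Y_1)^2I\{\psi(Y_1)>M\}.
\]
Fix a data sequence with these properties. The function $f$ has only countably many discontinuities. By (A2), $g_0$ is therefore continuous at $\Gamma^{1/2}\zeta$ for almost every $\zeta$, and so $g_n(\Gamma_n^{1/2}\zeta)\to g_0(\Gamma^{1/2}\zeta)$ almost surely.

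Each coordinate of $\Gamma_n^{1/2}\zeta$ is standard normal. Its image under $\psi\circ f\circ T_n$ thus has the empirical distribution of $\psi(Y_1),\dots,\psi(Y_n)$. By the last display and the bound in (A2), the variables $|g_n(\Gamma_n^{1/2}\zeta)|^2$ are uniformly integrable. Convergence in $L^2$ follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:rank}]
By \eqref{eq:var}, $\widehat\theta_n-\theta_0=O_p(\eps_n)$. By \eqref{eq:var} and Lemma \ref{lm:scores}, $\widetilde\Gamma-\Gamma=O_p(\eps_n\sqrt{\log n})$.

Fix $j$. For $z\in[-b_n,b_n]^k$ and $G$ near $\Gamma$, the function $\cH_j(z;G)$ and its first derivatives in $z$ and $G$ are bounded by $Cb_n^j$. Also $N^{-1}\sum_t|g(\bY_t)|^2=O_p(1)$. On $\mathcal E_n$, the Cauchy--Schwarz inequality and Lemma \ref{lm:scores} therefore give
\[
\widetilde J_j=\frac1N\sum_{t=1}^Nu_n(\bZ_t)+O_p(\eps_n\log^Cn),\qquad u_n=\{h-Eh(\bZ_1)\}\,\cH_j(\cdot\,;\Gamma)\,I_{[-b_n,b_n]^k}.
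\]
We have $Eu_n(\bZ_1)^2\le Cb_n^{2j}$. By H\"older's inequality,
\[
|Eu_n(\bZ_1)-J_j|\le CP(\bZ_1\notin[-b_n,b_n]^k)^{1/4}\le Cn^{-1/2}.
\]
Now \eqref{eq:var} yields $\widetilde J_j-J_j=O_p(\eps_n\log^Cn)=o_p(1/\log n)$. So the test in Algorithm 2 decides correctly whether $J_j=0$, with probability tending to one.

If $d>0$, then $K\le1+1/(1-2d)<2/(1-2d)$. If $d\le0$, then $K=1$. Since $\widehat d\pto d$, the cap $\lceil2/(1-2\widehat d)\rceil$ lies between $K$ and a constant $K_1$ with probability tending to one. Only the tests with $j\le K_1$ matter on that event, and \eqref{eq:rhat} follows.
\end{proof}

We prove Theorem \ref{th:main} before Theorem \ref{th:mean}.

\begin{proof}[Proof of Theorem \ref{th:main}]
In case (i), set $\widehat r=1$. Then $R_n^\#=R_n^*$ and \eqref{eq:rhat} holds, so the two cases can be treated together.

\emph{Step 1: coupling.}
It suffices to show that every subsequence has a further subsequence along which $d_\infty(R_n^\#,R_n)\to0$ almost surely. By (A4) and Lemmas \ref{lm:spec}--\ref{lm:rank}, we may choose it so that three properties hold for almost every data sequence: $s_n=\widehat s$ is admissible, \eqref{eq:rhat} holds eventually, and the conclusion of Lemma \ref{lm:marg} holds. Fix such a data sequence.

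Realize $Z^*$ as the series $X$ of Lemma \ref{lm:couple}, which holds equally along subsequences. For the rest of this proof, $Z$ denotes the coupled copy of the latent series, and $R_n$ is computed from it. This does not change the law of $R_n$. All probabilities now refer to the noise $W$.

By Lemma \ref{lm:marg}, $\theta_0^*\to\theta_0$ and $h^*(\Gamma_n^{1/2}\zeta)\to h(\Gamma^{1/2}\zeta)$ in $L^2$. So Lemma \ref{lm:couple}(c) applies with $u_n=h^*$ and $u=h$.

\emph{Step 2: the linear part.}
Put $\bar H_j=N^{-1}\sum_tH_j(Z_t)$ and $\bar H_j^*=N^{-1}\sum_tH_j(Z_t^*)$. Define
\begin{align*}
L_n&=\nabla q(\theta_0)'(\widehat\theta_n-\theta_0)=\sum_{j<K}\frac{J_j}{j!}\bar H_j+\frac{U_n^0(h)}N,\\
L_n^\#&=\nabla q(\theta_0^*)'(\widehat\theta_n^*-\theta_0^*)-\sum_{j<\widehat r}\frac{J_j^*}{j!}\bar H_j^*
=\sum_{j<K}\frac{J_j^*}{j!}\bar H_j^*-\sum_{j<\widehat r}\frac{J_j^*}{j!}\bar H_j^*+\frac{U_n(h^*)}N .
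\end{align*}
Let $\tau_n=\sqrt{V_r}/N$ if $r<K$, and $\tau_n=n^{-1/2}$ otherwise. In both cases $\tau_n\ge cn^{-1/2}$. By Lemma \ref{lm:couple}(b) and (c), we have in $L^2$
\[
J_j^*\bar H_j^*-J_j\bar H_j=o(\sqrt{V_j}/N),\qquad\{U_n(h^*)-U_n^0(h)\}/N=o(n^{-1/2}).
\]
If $r<K$, then $\widehat r=r$. The terms left in $L_n^\#$ have $r\le j<K$, and for these $V_j=O(V_r)$. If $r\ge K$, all terms with $j<K$ cancel. The terms left have $K\le j<\widehat r\le\min(r,K_1)$, and for these $J_j=0$ and $V_j=O(n)$. In either case,
\begin{equation}\label{eq:lin}
L_n^\#-L_n=o_p(\tau_n).
\end{equation}

If $r<K$, Lemma \ref{lm:orders}(a) gives $n=o(V_r)$ and $V_j=o(V_r)$ for $j>r$. Hence $L_n=J_r\bar H_r/r!+o_p(\tau_n)$. If $r\ge K$, Lemma \ref{lm:couple}(d) gives $L_n/\tau_n\xrightarrow d\mathcal N(0,\sigma^2)$, and $\sigma^2>0$ by (A3).

\emph{Step 3: the nonlinear part.}
Apply the same decomposition to each component of $g$. It shows that $\widehat\theta_n-\theta_0$ and $\widehat\theta_n^*-\theta_0^*$ are $O_p(\eps_n)$. If $d>0$, it shows that both equal $\beta\bar H_1+o_p(\eps_n)$, where $\beta=J_1(g_0;\Gamma)\in\R^m$.

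In case (i) we have $\tau_n\asymp\eps_n$. Continuous differentiability of $q$ then gives
\begin{equation}\label{eq:rem}
R_n-L_n=o_p(\tau_n),\qquad R_n^\#-L_n^\#=o_p(\tau_n).
\end{equation}
In case (ii), these two remainders vanish if $q$ is affine, and are $O_p(\eps_n^2)$ in general. By Lemma \ref{lm:orders}(a), $\eps_n^2=o(\tau_n)$ if $d<1/4$, if $r=1$, or if $r=2$ and $d=1/4$. So \eqref{eq:rem} holds in all these cases. For them, put $A_n=J_r\bar H_r/r!$ if $r<K$, and $A_n=L_n$ otherwise.

The remaining case is $r=2$ and $d>1/4$. Here $r<K$ and $\tau_n\asymp\eps_n^2$. By Taylor's theorem, both remainders equal $\chi\bar H_1^2+o_p(\tau_n)$, where $\chi=\frac12\beta'\nabla^2q(\theta_0)\beta$. Put
\[
A_n=\tfrac12J_2\bar H_2+\chi\bar H_1^2 .
\]
We check that the two terms cannot cancel, that is, $\Var A_n\ge c\tau_n^2$.

Let $\Sigma_N$ be the covariance matrix of $\underline Z_N$, and let $\mu_2$ be its second largest eigenvalue. Then $\Var A_n$ is twice the squared Frobenius norm of $(J_2/2N)\Sigma_N$ plus a matrix of rank at most one. Hence $\Var A_n\ge2(J_2/2N)^2\mu_2^2$.

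Consider the two-dimensional space of vectors $x$ that are constant on $\{1,\dots,\lfloor N/2\rfloor\}$ and constant on the remaining indices. They satisfy $|\sum_tx_te^{it\lambda}|^2\le C|x|^2/(N\lambda^2)$. For a large fixed $M$, at least half of the integral of the left side therefore comes from $|\lambda|\le M/N$. On that set $s\ge cN^{2d}$. Thus $\mu_2\ge cN^{2d}$, and $\Var A_n\ge cN^{4d-2}\ge c\tau_n^2$.

Together with \eqref{eq:lin}, we have shown in every case that
\begin{equation}\label{eq:A}
R_n=A_n+o_p(\tau_n),\qquad R_n^\#=A_n+o_p(\tau_n).
\end{equation}

\emph{Step 4: the Kolmogorov distance.}
We claim that
\begin{equation}\label{eq:anti}
\lim_{\delta\to0}\ \limsup_n\ \sup_xP(|A_n-x|\le\delta\tau_n)=0 .
\end{equation}
If $r\ge K$, this follows from the nondegenerate normal limit. If $r<K$, then $A_n$ is a polynomial of degree at most $r$ in Gaussian variables, with variance at least $c\tau_n^2$. Carbery and Wright (2001, Theorem 8) prove that every nonzero polynomial $w$ of degree at most $r$ in a Gaussian vector satisfies
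\[
P\{|w|\le\delta(Ew^2)^{1/2}\}\le Cr\delta^{1/r},
\]
with an absolute constant $C$. Taking $w=A_n-x$ gives \eqref{eq:anti}.

For every $x$ and $\delta>0$, the difference $|P(R_n^\#\le x)-P(R_n\le x)|$ is at most
\[
P(|A_n-x|\le\delta\tau_n)+P(|R_n-A_n|>\delta\tau_n)+P(|R_n^\#-A_n|>\delta\tau_n).
\]
By \eqref{eq:A} and \eqref{eq:anti}, $d_\infty(R_n^\#,R_n)\to0$.

The same two relations show that the largest atom of $R_n$ tends to zero. For each small $\delta>0$, the bootstrap $\alpha$-quantile lies between the $(\alpha-\delta)$- and $(\alpha+\delta)$-quantiles of $R_n$ with probability tending to one. The statement on coverage follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mean}]
Here $k=1$, $h=f$, and (A2) holds. Since $f$ is strictly increasing, $J_1=EZ_1f(Z_1)>0$, so $r=1$. Moreover,
\[
\Var\Big(\sum_{t=1}^nY_t\Big)=\sum_{j\ge1}(J_j/j!)^2V_j .
\]
By Lemma \ref{lm:orders}(a), condition (A3) holds if $d\ge0$, or if $J_j\ne0$ for some $j\ge2$. Theorem \ref{th:main}(i) then applies.

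Otherwise $d<0$ and $f$ is affine almost everywhere, hence everywhere by monotonicity. We may take $f(z)=z$. Put $\Delta_n(z)=T_n(z)-z$. By Lemma \ref{lm:scores}, $n\int\Delta_n^2\phi=O_p(\log n)=o_p(V_1)$. Pass to a subsequence as before, along which also $n\int\Delta_n^2\phi=o(V_1)$ almost surely. Since $K=1$,
\[
n(\bar Y_n^*-\bar Y_n)=\sum_{t=1}^nZ_t^*+U_n(\Delta_n).
\]
By Lemma \ref{lm:couple}(a), the last term has second moment $o(V_1)$. By Lemma \ref{lm:couple}(b), the first term is centered normal with variance $(1+o(1))V_1$. The real root, multiplied by $n$, is exactly $\mathcal N(0,V_1)$. The result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:fail}]
Here $r=2<K$ and $J_1^*=\int T_n(z)^2z\phi(z)\,dz$. Integrate the identity
\[
T^3-\tfrac32T^2z+\tfrac12z^3=(T-z)^2(T+\tfrac12z)
\]
against $\phi$, with $T=T_n(z)$. On $\mathcal E_n$ we have $|T_n|\le b_n$. Splitting the integral at $|z|=b_n$ and using Lemma \ref{lm:scores}, we see that the right side integrates to $O_p(b_n\eps_n^2\log n)=o_p(\eps_n)$.

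Let $\bar Z_n$ be the mean of the data. By Lemma \ref{lm:orders}(a),
\[
\int T_n^3\phi=n^{-1}\sum_tH_3(Z_t)+3\bar Z_n=3\bar Z_n+o_p(\eps_n).
\]
Hence $J_1^*=2\bar Z_n+o_p(\eps_n)$. The variable $\bar Z_n$ is normal with standard deviation of order $\eps_n$. So $\liminf_nP(|J_1^*|\ge M\eps_n)>0$ for every fixed $M$.

We have $ER_n^2=V_2/n^2\le C\eps_n^4$. Choose $M_1$ with $P(|R_n|>M_1\eps_n^2)\le1/10$. By Theorem \ref{th:main}(ii) and Lemmas \ref{lm:couple}(b) and \ref{lm:rank}, the following hold with probability tending to one:
\[
P^*(|R_n^\#|>M_1\eps_n^2)\le1/8,\qquad R_n^*=R_n^\#+J_1^*\bar H_1^*,\qquad\Var^*\bar H_1^*\ge c\eps_n^2 .
\]
Under $P^*$, the variable $\bar H_1^*$ is normal. If in addition $|J_1^*|\ge M\eps_n$ with $M$ large enough, then
\[
P^*(|R_n^*|\le M_1\eps_n^2)\le P^*(|J_1^*\bar H_1^*|\le2M_1\eps_n^2)+1/8\le1/4 .
\]
On this event, $d_\infty(R_n^*,R_n)\ge(9/10-1/4)/2>1/4$.
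\end{proof}

\begin{proof}[Proof of Theorem \ref{th:quant}]
Let $z_p=\Phi^{-1}(p)$ and $\tau_n^2=\Var\bar F(\xi)$. The function $I\{z\le z_p\}$ has Hermite rank one and is not affine. As in the proof of Theorem \ref{th:mean}, it follows that $\tau_n\asymp\eps_n$. Step 2 of the proof of Theorem \ref{th:main}, with $u_n=I\{\cdot\le z_n\}$ in place of $h^*$, shows that
\begin{equation}\label{eq:ind}
\frac1{n\tau_n}\sum_{t=1}^n\{I(X_t\le z_n)-\Phi(z_n)\}\xrightarrow d\mathcal N(0,1)
\end{equation}
for every admissible $s_n$ and every sequence $z_n\to z_p$.

We have $\widehat\xi\le y$ if and only if $\bar F(y)\ge p$. Apply \eqref{eq:ind} with $s_n=s$ and $z_n=\Phi^{-1}(F(\xi+x\tau_n))$. This gives $P(\widehat\xi-\xi\le x\tau_n)\to\Phi(xF'(\xi))$.

For fixed $v$, the increment $\bar F(\xi+v\tau_n)-\bar F(\xi)$ has mean $v\tau_nF'(\xi)+o(\tau_n)$. By \eqref{eq:var}, its variance is $O(\eps_n^2\tau_n)=o(\tau_n^2)$. By monotonicity, the increment equals $v\tau_nF'(\xi)+o_p(\tau_n)$ uniformly for $v$ in compact sets. Since $\widehat\xi-\xi=O_p(\tau_n)$ and $\bar F(\widehat\xi)=p+O(1/n)$, we obtain
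\[
\bar F(\widehat\xi+x\tau_n)=p+x\tau_nF'(\xi)+o_p(\tau_n).
\]
Pass to a subsequence along which, almost surely, $\widehat s$ is admissible and this remainder is $o(\tau_n)$ for all rational $x$.

We have $Y_t^*\le y$ if and only if $Z_t^*\le\Phi^{-1}(\bar F(y))$. Apply \eqref{eq:ind} with $z_n=\Phi^{-1}(\bar F(\widehat\xi+x\tau_n))$. This gives $P^*(\widehat\xi^*-\widehat\xi\le x\tau_n)\to\Phi(xF'(\xi))$ for rational $x$. The limit is continuous, so both convergences are uniform in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pred}]
For $j\le n$, let $m_j$ and $v_j$ be the conditional mean and variance of $Z_{n+1}$ given the preceding $j$ latent values. Since $f$ is injective, the two distribution functions to be compared are
\[
\Phi\Big(\frac{\Phi^{-1}(\bar F(y))-\widehat m}{\sqrt{\widehat v}}\Big)\qquad\text{and}\qquad\Phi\Big(\frac{\Phi^{-1}(F(y))-m_n}{\sqrt{v_n}}\Big).
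\]
The function $\log s$ is integrable. By Kolmogorov's formula (Brockwell and Davis, 1991, Section 5.8), $v_j$ decreases to a positive limit. Hence $E(m_p-m_n)^2=v_p-v_n\to0$.

Apply \eqref{eq:var} and Chebyshev's inequality at $\lceil\eps_n^{-1/2}\rceil$ equally spaced quantiles. By monotonicity, $\sup_y|\bar F(y)-F(y)|=O_p(\eps_n^{1/2})$. With probability tending to one, the last $p$ latent values are at most $2\sqrt{\log p}$ in absolute value. The mean value theorem for $\Phi^{-1}$ then gives
\[
\max_{n-p<t\le n}|\widehat Z_t-Z_t|=O_p(\eps_n^{1/2}p^C).
\]

By Lemmas \ref{lm:orders}(b) and \ref{lm:scores}, $\max_{j\le p}|\widehat\sigma(j)-\rho(j)|=O_p(\eps_np^C)$. For a unit vector $x\in\R^p$, at most $2$ of the total mass $2\pi$ of $|\sum_tx_te^{it\lambda}|^2$ lies in $|\lambda|\le1/p$. Outside this set, $s\ge c/p$. So the covariance matrix of $\underline Z_p$ has smallest eigenvalue at least $c/p$.

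It follows that the true Yule--Walker coefficient vector has norm $O(\sqrt p)$. It also follows that the estimated coefficients and $\widehat v$ have errors $O_p(\eps_np^C)$. Since $p\le\log n$, we conclude that $\widehat m-m_n\pto0$ and $\widehat v-v_n\pto0$.

The map $(u,m,v)\mapsto\Phi((\Phi^{-1}(u)-m)/\sqrt v)$ is uniformly continuous on compact subsets of $[0,1]\times\R\times(0,\infty)$, and $m_n=O_p(1)$. This proves the first claim. The second follows because the true conditional distribution function is continuous.
\end{proof}

\end{document}
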